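\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\GBT}{\mathcal G_{BT}^{ss}}
\newcommand{\db}{\bar\partial}

\begin{document}

\title[The graph formula for Berezin-Toeplitz quantization]{A short proof of the graph formula for Berezin-Toeplitz quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Gammelgaard-Xu graph formula for the Berezin-Toeplitz star product on an arbitrary K\"ahler manifold. One cancellation shows that the sum over graphs commutes with the adjoint of $\db$. H\"ormander's $L^2$ estimate, the only result we quote, then identifies this sum with the product of Toeplitz operators. The inverse Berezin transform and the Karabegov form are obtained along the way.
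\end{abstract}

\maketitle

\section{Introduction}

A star product, in the sense of Bayen et al.\ \cite{BFF}, is an associative deformation $\sum_j\nu^jC_j(f,h)$ of the pointwise product of functions in the direction of a Poisson bracket. Since Kontsevich \cite{Kon}, graphs have been the usual language for writing one down. A K\"ahler manifold carries a distinguished star product $\star_{BT}$, which goes back to Berezin \cite{Ber} and was constructed from Toeplitz operators by Schlichenmaier \cite{Sch}. This note concerns its expansion in graphs.

Let $(M,g)$ be a K\"ahler manifold of dimension $n$, with K\"ahler form $\omega=\sqrt{-1}\,\partial\db\Phi$ in a chart. Subscripts on potentials denote partial derivatives. Thus $g_{i\bar j}=\Phi_{i\bar j}$, and we write $g^{i\bar j}g_{k\bar j}=\delta^i_k$, summing over repeated indices. A product is of \emph{Wick type} if its coefficients apply only holomorphic derivatives to the first argument and only antiholomorphic derivatives to the second.

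Following work of Reshetikhin and Takhtajan \cite{RT}, Gammelgaard \cite{Gam} expressed every star product with separation of variables through acyclic graphs. Xu \cite[Theorem 1.1]{Xu2} gave the Berezin-Toeplitz case the following form.

\begin{theorem}\label{main}
On every K\"ahler manifold,
\begin{equation}\label{eqmain}
f\star_{BT}h=\sum_{\Gamma=(V\cup\{\bullet\},E)\in\GBT}\nu^{|E|-|V|}\frac{(-1)^{|E|}}{|\Aut(\Gamma)|}\,\Gamma(f,h).
\end{equation}
The set of graphs $\GBT$ and the partition function $\Gamma(f,h)$ are given in Definition \ref{defgraph}.
\end{theorem}

We know of two earlier routes to \eqref{eqmain}. The first starts from the Karabegov form of $\star_{BT}$, which Karabegov and Schlichenmaier \cite{KS} found by microlocal analysis of the Bergman kernel. One inserts it into Gammelgaard's formula and expands the Ricci vertices into cycles \cite[Remark 4.2]{Xu2}. Gammelgaard's formula is itself proved by fusing graphs \cite{Gam}, or by inverting an operator on a formal Fock space \cite{Kar3}. The second route \cite{Xu2} starts from the graph expansion of the Berezin transform \cite{Xu1}, which builds on the Laplace asymptotics of Engli\v s \cite{Eng}. That expansion is inverted by means of a composition rule for graphs, an expansion of determinants and inclusion-exclusion. See \cite{Xu3} for extensions.

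Our proof needs no kernel asymptotics, no stationary phase and no composition of graphs. Write $f*h$ for the right-hand side of \eqref{eqmain}. Everything follows from the identity
\begin{equation}\label{eqkey}
f*(\nabla_kh)=\nabla_k(f*h),\qquad \nabla_k=\partial_k-\Psi_k,\quad \Psi=\frac{\Phi}{\nu}-\log\det g.
\end{equation}
We prove it by sorting graphs with one leg into three types. Since $-\nabla_k$ is the adjoint of $\db_k$, the identity says that the adjoint of $h\mapsto f*h$ sends holomorphic sections to nearly holomorphic ones. H\"ormander's estimate converts this into the expansion of $T_fT_h$.

Several ingredients are borrowed. The operators $\nabla_k$, Lemma \ref{unique} and its use to prove associativity come from Karabegov \cite{Kar1}. The algebra at the end of \S\ref{secBT} is his duality of star products \cite{Kar2}. The case $f=z^l$, $h=1$ of \eqref{eqkey} is the computation of the Karabegov form in \cite[\S7]{Gam} and \cite[\S5]{Xu2}; our observation is that the cancellation works for all $f,h$ and then replaces the rest of the argument. Integration by parts in Toeplitz operators is due to Tuynman \cite{Tuy}, and correcting an approximate solution by the $L^2$ estimate is standard (cf.\ \cite{BBS}). That estimate, or the equivalent spectral gap, gives the first terms of $T_fT_h$ in \cite{Bern,AIK}.

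We recall the definitions in \S\ref{secdef}, prove \eqref{eqkey} in \S\ref{secgraph}, and deduce Theorem \ref{main} in \S\ref{secBT}. In \S\ref{secKar} we read off the Karabegov form.

\section{Berezin transform and Toeplitz operators}\label{secdef}

The product $\star_{BT}$ has a local definition, valid on every K\"ahler manifold, and a global one in the compact quantizable case. We prove \eqref{eqmain} for both. Accordingly, $X$ denotes one of the following.
\begin{itemize}
\item[(L)] A bounded pseudoconvex domain $\Omega$ in a chart, with a potential $\Phi$, on which $(g_{i\bar j})\geq c\,(\delta_{ij})$ for some $c>0$, the Ricci curvature is bounded below, and $\int_\Omega e^{-m\Phi}\omega^n<\infty$ for large $m$. Every small coordinate ball qualifies. Here $L$ is the trivial line bundle with metric $e^{-\Phi}$.
\item[(C)] A compact $M$, with a holomorphic line bundle $L$ whose Hermitian metric is locally $e^{-\Phi}$.
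\end{itemize}
Let $m=1/\nu$ be a large integer, so that $\Psi=m\Phi-\log\det g$. In a chart, sections of $L^m$ are functions and, up to a constant factor,
\[
\langle u,v\rangle=\int u\bar v\,e^{-\Psi}\,d\lambda,
\]
where $d\lambda$ is Lebesgue measure. As $\nabla_k=e^{\Psi}\partial_ke^{-\Psi}$, the formal adjoint of $\db_k$ is
\begin{equation}\label{eqadj}
\db_k^{\,*}=-\nabla_k.
\end{equation}
Let $\Pi$ be the orthogonal projection onto the space $\mathcal H_m$ of holomorphic $L^2$ sections. A bounded function $f$ defines the \emph{Toeplitz operator} $T_f=\Pi f$ on $\mathcal H_m$, and $\|T_f\|\leq\sup|f|$.

In case (L), let $K_m$ be the reproducing kernel and put $k_x=K_m(\cdot,x)/K_m(x,x)^{1/2}$. The \emph{Berezin transform} is
\[
I_mf(x)=\langle fk_x,k_x\rangle=\int_\Omega f(y)\frac{|K_m(x,y)|^2}{K_m(x,x)}e^{-\Psi(y)}\,d\lambda(y).
\]
Its asymptotic expansion is a series of differential operators $I=\sum\nu^jc_{j\alpha\beta}\,\partial^\alpha\db^\beta$; the existence of this expansion is reproved in Theorem \ref{inverse}. The Berezin and Berezin-Toeplitz products are defined by
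\begin{equation}\label{eqdef}
f\star_Bh=\sum\nu^jc_{j\alpha\beta}\,(\db^\beta f)(\partial^\alpha h),\qquad f\star_{BT}h=I^{-1}(If\star_BIh).
\end{equation}
In case (C), $\star_{BT}$ is defined as the unique product whose coefficients give the asymptotic expansion of $T_fT_h$ in Toeplitz operators \cite{Sch}.

We use H\"ormander's estimate \cite{Hor} in the form of \cite[Th\'eor\`eme 4.1]{Dem}, applied to $L^m\otimes K_X^{-1}$.

\begin{theorem}[\cite{Hor,Dem}]
Let $X$ be compact or a pseudoconvex domain, and suppose that $\sqrt{-1}\,\partial\db\Psi\geq\kappa\,\omega$ with $\kappa>0$. If $u$ is a smooth section of $L^m$ and $u,\db u\in L^2$, then $\|u-\Pi u\|^2\leq\kappa^{-1}\|\db u\|^2$.
\end{theorem}

In both of our cases we may take $\kappa=m/2$ for large $m$. Hence
\begin{equation}\label{eqH}
\|u-\Pi u\|\leq Cm^{-1/2}\|\db u\|.
\end{equation}

\section{A commutation identity for graphs}\label{secgraph}

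In this section $\nu$ is a formal variable and we work in a chart. Graphs are finite and directed, and may have loops and multiple edges. A \emph{one-pointed graph} $\Gamma=(V\cup\{\bullet\},E)$ has a distinguished vertex $\bullet$ and a set $V$ of \emph{ordinary} vertices. Automorphisms permute vertices and edges and fix $\bullet$. A \emph{block} is a strongly connected component of the graph obtained by deleting $\bullet$. An \emph{entrance} or \emph{exit} of a block is an edge that enters it from outside or leaves it.

\begin{definition}\label{defgraph}
The set $\GBT$ consists of the isomorphism classes of one-pointed graphs such that
\begin{itemize}
\item[(a)] each ordinary vertex has degree at least $3$, a loop counting twice;
\item[(b)] each block is a loopless vertex or a directed cycle of length at least $1$;
\item[(c)] each block has an entrance and an exit.
\end{itemize}
Split $\bullet$ into a \emph{source}, which keeps the outgoing edges, and a \emph{sink}, which keeps the incoming ones. Place $f$ at the source, $h$ at the sink and $\Phi$ at each ordinary vertex. Each edge applies $\partial_i$ at its tail and $\db_j$ at its head, and contributes a factor $g^{i\bar j}$. The resulting contraction is $\Gamma(f,h)$.
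\end{definition}

The blocks are ordered acyclically, so (c) says exactly that $\Gamma$ is strongly connected. Every ordinary vertex then has an incoming and an outgoing edge, and (a) is the semistability of \cite{Xu2}. So this is the set $\GBT$ of that paper, and $\Gamma(f,h)$ depends on $\Phi$ only through $g$.

By (a) we have $3|V|\leq2|E|$, so there are finitely many graphs of each weight $|E|-|V|$. The right-hand side of \eqref{eqmain} is therefore a well defined series
\[
f*h=\sum_{j\geq0}\nu^jC_j(f,h)=fh-\nu g^{i\bar j}\,\partial_if\,\db_jh+\cdots.
\]
Every graph other than $\bullet$ has an edge at the source and an edge at the sink. Hence
\begin{equation}\label{eqwick}
f*(ah)=a\,(f*h),\qquad f*a=fa,\qquad \bar a*h=\bar ah\qquad(a\text{ holomorphic}).
\end{equation}
Each ordinary vertex is the head of some edge, so the sink has degree at most $|E|-|V|$. Thus $C_j(f,\cdot)$ has order at most $j$.

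\begin{theorem}\label{commute}
For all smooth $f,h$ we have $f*(\nabla_kh)=\nabla_k(f*h)$.
\end{theorem}

\begin{proof}
Put $\varphi=\Phi/\nu$ and $P^{i\bar j}=-\nu g^{i\bar j}$. The \emph{value} $\nu^{|E|-|V|}(-1)^{|E|}\Gamma(f,h)$ of $\Gamma$ is obtained by placing $\varphi$ at the ordinary vertices and $P$ on the edges. For any coordinate derivative $D$ we have
\begin{equation}\label{eqrules}
DP^{i\bar j}=P^{i\bar q}(D\varphi_{p\bar q})P^{p\bar j},\qquad
P^{i\bar j}\varphi_{k\bar j}=-\delta^i_k,\qquad
\Psi_k=\varphi_k+P^{i\bar j}\varphi_{i\bar jk}.
\end{equation}
By the first formula, a value is differentiated by attaching the derivative, in all possible ways, to a vertex or to a new vertex inserted in an edge. No signs occur.

A \emph{legged graph} has in addition one outgoing half-edge, the \emph{leg}, at the source or at an ordinary vertex. We call this vertex $v$. We require (a)--(c), with the leg counted in the degree of $v$ and as an exit of its block. In the value, the leg applies $\partial_k$ at $v$. Each legged graph is of exactly one of three types:
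\begin{enumerate}
\item $v$ is the source, or its block has an exit other than the leg;
\item the block of $v$ is a loopless vertex whose only exit is the leg;
\item the block of $v$ is a cycle whose only exit is the leg.
\end{enumerate}
Let $S_1,S_2,S_3$ be the sums of $\text{value}/|\Aut|$ over the three types, and let $S=S_1+S_2+S_3$. With $\tau=P^{i\bar j}\varphi_{i\bar jk}$, we claim that
\begin{align}
\partial_k(f*h)-f*\partial_kh&=S_1,\label{eqS1}\\
f*(\varphi_kh)-\varphi_k\,(f*h)&=S_2-S,\label{eqS2}\\
f*(\tau h)-\tau\,(f*h)&=S_3.\label{eqS3}
\end{align}
The left-hand sides add up to $\nabla_k(f*h)-f*(\nabla_kh)$ and the right-hand sides add up to zero, so the claim proves the theorem.

The Leibniz rule writes each left-hand side as a sum over $\Gamma$, with weight $1/|\Aut(\Gamma)|$, and over a finite set of choices $c$ on which $\Aut(\Gamma)$ acts. By the orbit-stabilizer theorem, this is a sum over isomorphism classes of pairs $(\Gamma,c)$ with weight $1/|\Aut(\Gamma,c)|$. In each case we turn the pair into a legged graph and give the inverse construction. Both constructions respect isomorphisms, so they match automorphism groups, and the weights agree.

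\emph{Proof of \eqref{eqS1}.} The choice is an edge or a vertex other than the sink. We attach the leg to that vertex, or to a new vertex on that edge. A new vertex either lengthens a cycle or forms a block by itself, so we get a legged graph of type (1). Conversely, delete the leg from a graph of type (1). Conditions (b) and (c) persist. If (a) fails, then $v$ has one incoming and one outgoing edge. These are distinct, since the block of $v$ has an entrance. We erase $v$ and join them.

\emph{Proof of \eqref{eqS2}.} For any function $\phi$, the difference $f*(\phi h)-\phi\,(f*h)$ is computed by choosing a nonempty set $F$ of edges that end at the sink, and redirecting them to a new vertex that carries $\phi$. For $\phi=\varphi_k$, this is an ordinary vertex with a leg. If $|F|\geq2$, we get a graph of type (2); the inverse deletes the leg and merges $v$ with the sink. If $|F|=1$, the second formula of \eqref{eqrules} turns the chosen edge into a leg, with a minus sign. Every legged graph arises in this way; the inverse extends the leg to an edge ending at the sink. The two cases contribute $S_2$ and $-S$.

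\emph{Proof of \eqref{eqS3}.} Now $\phi=\tau$ is the value of a vertex $v$ with a loop and a leg. The derivatives in $F$ attach themselves to $v$ or to new vertices on the loop, one after another. The result is a sum over all decompositions
\[
F=F_0\sqcup F_1\sqcup\dots\sqcup F_r,\qquad r\geq0,\quad F_1,\dots,F_r\neq\emptyset,
\]
each occurring once. The corresponding term has a cycle $v=v_0\to v_1\to\dots\to v_r\to v_0$, with the edges of $F_i$ ending at $v_i$. The conditions $F_i\neq\emptyset$ for $i\geq1$ and $F\neq\emptyset$ are exactly (a) and (c) for this cycle. So we get the graphs of type (3). The inverse reads off the $F_i$, deletes the leg and contracts the cycle into the sink.
\end{proof}

\begin{lemma}\label{unique}
Let $D=\sum\nu^jD_j$ be a series of differential operators that commutes with all $z^k$ and $\nabla_k$. If $D1=0$, then $D=0$.
\end{lemma}

\begin{proof}
Otherwise, the first nonzero $D_j$ commutes with all $z^k$ and $\Phi_k$. Its principal symbol then has zero derivative in the directions $dz^k$ and $d\Phi_k$. These span the complexified cotangent space, because $g$ is invertible. So $D_j$ has order zero, and $D_j=D_j1=0$.
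\end{proof}

\begin{corollary}\label{assoc}
The product $*$ is associative and independent of the chart.
\end{corollary}

\begin{proof}
The operator $\Lambda_f=f*(\cdot)$ commutes with holomorphic functions and with the $\nabla_k$, and $\Lambda_f1=f$. Lemma \ref{unique} therefore gives $\Lambda_f\Lambda_h=\Lambda_{f*h}$. A change to coordinates $w$ multiplies $\det g$ by $|\det(\partial z/\partial w)|^2$. It thus replaces $\nabla_k$ by $(\partial z^j/\partial w^k)\nabla_j$ plus a holomorphic function. So $\Lambda_f$ also commutes with the new operators, and the lemma shows that it equals the new $\Lambda_f$.
\end{proof}

\section{Berezin-Toeplitz quantization}\label{secBT}

We return to $\nu=1/m$. The next theorem is Theorem \ref{main} in case (C). It includes the existence of the expansion.

\begin{theorem}\label{toeplitz}
In cases {\rm(L)} and {\rm(C)}, let $f,h$ be smooth and bounded on $X$, with $f$ compactly supported. Then, for every $N$,
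\[
\Big\|T_fT_h-\sum_{j=0}^Nm^{-j}T_{C_j(f,h)}\Big\|=O(m^{-N-1}).
\]
\end{theorem}

We first show that each $\nabla_k$ costs only $m^{1/2}$ on holomorphic sections.

\begin{lemma}\label{bernstein}
Let $r$ be smooth with compact support in a chart. For each multi-index $\beta$ there is a constant $C$ such that $\|\nabla^\beta(rt)\|\leq Cm^{|\beta|/2}\|t\|$ for all $m$ and all $t\in\mathcal H_m$.
\end{lemma}

\begin{proof}
We induct on $|\beta|$, for all $r$ at once; the case $\beta=0$ is clear. Put $w=\nabla^\beta(rt)$ and fix $k$. From \eqref{eqadj} and $[\db_k,\nabla_j]=-\Psi_{j\bar k}$ we get
\begin{gather*}
\|\nabla_kw\|^2=\|\db_kw\|^2+\langle\Psi_{k\bar k}w,w\rangle,\\
\db_kw=\nabla^\beta(t\,\db_kr)-\sum_{0\neq\gamma\leq\beta}\binom\beta\gamma(\partial^\gamma\Psi_{\bar k})\,\nabla^{\beta-\gamma}(rt).
\end{gather*}
The derivatives of $\Psi$ are $O(m)$ on the support of $r$. By induction, both terms of $\|\nabla_kw\|^2$ are $O(m^{|\beta|+1})\|t\|^2$.
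\end{proof}

\begin{proof}[Proof of Theorem \ref{toeplitz}]
By a partition of unity we may assume that $f$ is supported in a chart over which $L$ is trivial. Put $A_j=C_j(f,\cdot)$ and $A=\sum_{j\leq N}m^{-j}A_j$. These operators involve only the $\db_k$ and have compactly supported coefficients.

Let $s,t\in\mathcal H_m$ and $u=A^*t$, where $A^*$ is the formal adjoint. By \eqref{eqwick} we have $(Ah)s=A(hs)$ and $f\,T_hs=A(T_hs)$. Hence
\begin{equation}\label{eqdefect}
\langle(T_{Ah}-T_fT_h)s,t\rangle=\langle hs,u\rangle-\langle\Pi(hs),u\rangle=\langle hs,u-\Pi u\rangle.
\end{equation}
It remains to see that $u$ is nearly holomorphic. Theorem \ref{commute} says that
\[
[A_j,\partial_k+\partial_k\log\det g]=[A_{j+1},\Phi_k]\qquad(j\geq0),
\]
and clearly $[A_0,\Phi_k]=0$. So the commutator with the truncated sum telescopes:
\[
[A,\nabla_k]=m^{-N}R_k,\qquad R_k=[A_{N+1},\Phi_k]=\sum_{|\beta|\leq N}r_{k\beta}\,\db^\beta.
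\]
The $r_{k\beta}$ are compactly supported and independent of $m$. Taking adjoints and using $\db_kt=0$, we find
\[
\db_ku=-m^{-N}R_k^*t=-m^{-N}\sum_{|\beta|\leq N}(-\nabla)^\beta(\overline{r_{k\beta}}\,t).
\]
Lemma \ref{bernstein} gives $\|\db u\|=O(m^{-N/2})\|t\|$. By \eqref{eqH} and \eqref{eqdefect},
\[
\|T_{Ah}-T_fT_h\|=O(m^{-(N+1)/2}).
\]
Apply this with $2N+1$ in place of $N$. The terms $m^{-j}T_{C_j(f,h)}$ with $j>N$ are $O(m^{-N-1})$ and may be dropped.
\end{proof}

We turn to case (L). Write $C_j(f,h)=\sum d_{j\alpha\beta}\,(\partial^\alpha f)(\db^\beta h)$ and put
\[
J=\sum\nu^jd_{j\alpha\beta}\,\partial^\alpha\db^\beta=1+O(\nu).
\]
This is the sum \eqref{eqmain} with the vertex $\bullet$ left unsplit. Below, $a$ and $b$, with or without subscripts, are holomorphic polynomials. By construction,
\begin{equation}\label{eqJ}
J(a\bar b)=a*\bar b.
\end{equation}

\begin{theorem}\label{inverse}
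For every bounded smooth $f$ on $\Omega$ and every $x\in\Omega$, the function $m\mapsto I_mf(x)$ has the asymptotic expansion $(J^{-1}f)(x)$. That is, $I^{-1}=J$.
\end{theorem}

\begin{proof}
The reproducing property gives $I_ma(x)=a(x)$ and $\Pi(\bar bk_x)=\overline{b(x)}\,k_x$. Take $b=(z-x)^\alpha$ with $\alpha\neq0$. Then $\Pi(\bar bk_x)=0$, so \eqref{eqH} yields
\[
\|bk_x\|=\|\bar bk_x\|\leq Cm^{-1/2}\sum_j\|(\partial_jb)k_x\|.
\]
By induction, $\|(z-x)^\alpha k_x\|=O(m^{-|\alpha|/2})$. It follows that
\begin{equation}\label{eqconc}
I_m\phi(x)=O(m^{-N})\quad\text{if $\phi$ is bounded and $\phi=O(|z-x|^{2N})$.}
\end{equation}
In particular we may assume that $f$ has compact support.

Let $J_N$ be the sum of the terms of $J$ with $j\leq N$, at $\nu=1/m$, and let $\equiv$ denote equality up to $O(m^{-N-1})$. We claim that
\begin{equation}\label{eqclaim}
I_m(J_Nf)(x)\equiv f(x)\qquad(f\in C_c^\infty(\Omega)).
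\end{equation}
By \eqref{eqconc}, this holds if $f$ vanishes to sufficiently high order at $x$. By Taylor's theorem it thus suffices to take $f=\chi a\bar b$, where $\chi$ is a cutoff equal to $1$ near $x$. Near $x$ we then have $J_Nf=\sum_{j\leq N}m^{-j}C_j(\chi a,\bar b)$. So \eqref{eqconc} and Theorem \ref{toeplitz} give
\[
I_m(J_Nf)(x)\equiv\langle T_{\chi a}T_{\bar b}\,k_x,k_x\rangle=\overline{b(x)}\,I_m(\chi a)(x)\equiv a(x)\overline{b(x)},
\]
which proves \eqref{eqclaim}.

Finally write $J^{-1}=\sum\nu^jQ_j$. Then $f\equiv\sum_{j\leq N}m^{-j}J_NQ_jf$ uniformly on $\Omega$. Applying \eqref{eqclaim} to each $Q_jf$, we get $I_mf(x)\equiv\sum_{j\leq N}m^{-j}Q_jf(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Only the definition \eqref{eqdef} is left to treat. By \eqref{eqJ}, \eqref{eqwick} and associativity,
\[
J(a_1\phi\,\bar b_2)=a_1*J\phi*\bar b_2
\]
whenever $\phi=a\bar b$. A differential operator is determined by its values on such products, so this holds for all $\phi$. Now let $f=a_1\bar b_1$ and $h=a_2\bar b_2$. By \eqref{eqdef}, $f\star_Bh=a_1\,I(\bar b_1a_2)\,\bar b_2$. Since $JI=1$, we obtain
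\[
J(f\star_Bh)=a_1*(\bar b_1a_2)*\bar b_2=(a_1*\bar b_1)*(a_2*\bar b_2)=Jf*Jh.
\]
Both ends are series of bidifferential operators, so they agree for all $f,h$. Replacing $f,h$ by $If,Ih$ gives $f\star_{BT}h=f*h$.
\end{proof}

\section{The Karabegov form}\label{secKar}

Suppose that $\star$ is of Wick type and that the formal functions $u_k$ satisfy $z^l\star u_k-u_k\star z^l=\delta^l_k$. The Karabegov form of $\star$, that is, of its opposite in the convention of \cite{Kar1}, is $-\sqrt{-1}\,\db(u_k\,dz^k)$.

\begin{corollary}[\cite{KS}]\label{corKS}
The Karabegov form of $\star_{BT}$ is $-\frac1\nu\,\omega+\sqrt{-1}\,\partial\db\log\det g$.
\end{corollary}

\begin{proof}
Taking $h=1$ in Theorem \ref{commute} gives $f*\Psi_k=f\Psi_k-\partial_kf$. With $f=z^l$, this shows that we may take $u_k=-\Psi_k$.
\end{proof}

\begin{remark}
On a pseudo-K\"ahler manifold there is no Bergman space, and $\star_{BT}$ means the star product of Wick type with the Karabegov form above. In \S\ref{secgraph} and in the proof of Corollary \ref{corKS} we used only that $g$ is invertible. So \eqref{eqmain} holds in that setting too.
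\end{remark}

\end{document}
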